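\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\DeclareMathOperator{\bdiag}{bdiag}

\title{Degree-robust preconditioning of a hybridized discontinuous Galerkin
method for the Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct block-diagonal preconditioners for the statically condensed
hybridized discontinuous Galerkin method of Rhebergen and Wells for the Stokes
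equations. We prove eigenvalue bounds that are simultaneously independent of
the mesh size, the polynomial degree $k$, the viscosity and the time step. The
bounds hold in any dimension on shape-regular simplicial meshes, whether the
cell velocity alone or all cell unknowns are eliminated. Earlier
preconditioners for this method were analyzed at fixed degree. We also show
that in three dimensions a pressure mass matrix cannot in general give such
bounds: the inf-sup constant is at least of order $k^{-1/2}$, and this order is
attained. The new preconditioners use local problems on vertex patches instead.
\end{abstract}

%-----------------------------------------------------------------------------
\section{Introduction}

Hybridized discontinuous Galerkin (HDG) methods are well suited to high
polynomial degrees, because static condensation then removes most of the
unknowns. For the Stokes problem, the method of Rhebergen and Wells \cite{RW17}
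also gives an $H(\mathrm{div})$-conforming and exactly divergence-free velocity.
In \cite{RW18} those authors eliminated the cell velocity and proved that two
block-diagonal preconditioners are optimal with respect to the mesh size. Their
pressure block is a mass matrix, or a matrix equivalent to one, and a good
preconditioner for the velocity block is assumed to be available. They treated
the elimination of all cell unknowns in \cite{RW22}. Henr\'iquez, Lee and
Rhebergen obtained robustness in the viscosity \cite{HLR25}, and recently in both
viscosity and time step on quasi-uniform meshes \cite{HLR26}; see \cite{FK} for a
related method. None of these analyses gives bounds that are uniform in the
polynomial degree $k$.

For coercive problems, Schwarz methods on vertex patches are known to be uniform
in $k$ \cite{Pav,SMPZ}, and this includes interior penalty methods on tetrahedra
\cite{LZ}. Less is known for the Stokes problem on simplices. In two dimensions,
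Lederer and Sch\"oberl \cite{LS} proved that the Brezzi--Douglas--Marini (BDM)
velocity space used here has an inf-sup constant independent of $k$. Also in two
dimensions, Ainsworth and Parker \cite{AP} analyzed a preconditioner for a
conforming method, with bounds that grow slowly with $k$. Egger and Waluga
\cite{EW} proved an inf-sup bound of order $k^{-1/2}$ for a hybrid method whose
velocity is not $H(\mathrm{div})$-conforming.

Our main result, Theorem~\ref{thm:main}, gives an explicit preconditioner whose
eigenvalue bounds are independent of the mesh size, the degree, the viscosity and
the time step. It applies to the condensed system of \cite{RW18} and to that of
\cite{RW22,HLR25,HLR26}, in any dimension, and without quasi-uniformity of the
mesh or convexity of the domain. Theorem~\ref{thm:mass} shows that a new pressure
block is needed. The two pressure blocks of \cite{RW18} have condition numbers of
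order at least $k^2$. Rescaling the facet mass matrix reduces this to order $k$,
and in three dimensions no rescaling does better in general. In particular the
inf-sup result of \cite{LS} does not extend to tetrahedra.

The proof must therefore work without a uniform inf-sup condition. We solve local
Stokes problems on vertex patches and join the solutions with a partition of
unity that preserves the polynomial degree. This produces an error in the
divergence, which is the sum of a cell-wise $H^1$ function and a function of
relative size $k^{-1}$. We show that errors of this form can be corrected at a
cost independent of $k$. Several ingredients are borrowed. Local problems with
natural boundary conditions are familiar from Neumann--Neumann methods \cite{TW}.
The coarse pressure Laplacian goes back to Cahouet and Chabard \cite{CC}, and the
use of the Bogovski\u{\i} operator for time-step robustness follows \cite{MSW}. The
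invariance of the pressure Schur complement under condensation was exploited in
\cite{RW18}.

Section~\ref{sec:hdg} recalls the method and proves degree-explicit stability
estimates. The preconditioners are defined and analyzed in Section~\ref{sec:prec}.
Section~\ref{sec:example} treats mass matrices and gives the three-dimensional
example, and Section~\ref{sec:concl} concludes. The known results that we use are
stated in Appendix~\ref{sec:aux}.

%-----------------------------------------------------------------------------
\section{The HDG method: formulation and analysis}
\label{sec:hdg}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz
polytope, and let $\sigma\ge0$. The problem is
\begin{equation}\label{eq:stokes}
 \sigma u-\nabla^2u+\nabla p=f,\quad \dv u=0\quad\text{in }\Omega,
 \qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The case $\sigma=0$ is that of \cite{RW18}. An implicit time step of length
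$\Delta t$ with viscosity $\nu$ gives \eqref{eq:stokes} with
$\sigma=1/(\nu\Delta t)$, once $p$ and $f$ are divided by $\nu$. This is a
diagonal scaling of the matrices below, so bounds that are uniform in $\sigma$
are uniform in $\nu$ and $\Delta t$.

\subsection{Notation}

Let $\cT$ be a conforming shape-regular simplicial mesh, with cells $K$ of
diameter $h_K$. Its facets $F$ have diameter $h_F$ and union $\Gamma$. The
vertices are $x_i$, $i\ge1$, with hat functions $\lambda_i$. We write $\cT_i$ and
$\cF_i$ for the cells and facets that contain $x_i$, and $\omega_i$ for the union
of the cells of $\cT_i$, with diameter $h_i$. Since $\Omega$ is Lipschitz, the
cells of $\cT_i$ are connected through facets of $\cF_i$, and $\cF_i$ contains a
boundary facet if $x_i\in\partial\Omega$.

Fix $k\ge1$. Let $P_j$ denote polynomials of degree at most $j$, with
$P_{-1}=\{0\}$, and let $\Pi_j$ be the cell-wise $L^2$ projection onto $P_j$. The
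discontinuous finite element spaces are
\[
 V_h=\prod_K P_k(K)^d,\quad Q_h=\prod_KP_{k-1}(K),\quad
 \bar V_h=\prod_{F\not\subset\partial\Omega}P_k(F)^d,\quad
 \bar Q_h=\prod_FP_k(F),
\]
where functions in $\bar V_h$ are zero on $\partial\Omega$. We write
$\bv=(v,\bar v)\in V_h^\star:=V_h\times\bar V_h$ and
$\bq=(q,\bar q)\in Q_h^\star:=Q_h\times\bar Q_h$. A function $v\in H^1_0(\Omega)^d$
is identified with the pair $(v,v|_\Gamma)$. The continuous piecewise linear
functions form the space $Y_h$, and $Y_{h,0}:=Y_h\cap H^1_0(\Omega)$.

Derivatives act cell-wise. On a facet, $\jump v$ is the sum of $v\cdot n$ over the
one or two adjacent cells, $n$ being the outward normal. We use $(\cdot,\cdot)$
and $\langle\cdot,\cdot\rangle$ for $L^2$ products over volumes and facets, and
$\|\cdot\|$ for $L^2$ norms. The velocity norm is
\[
 \tn{\bv}^2:=\sum_K\tn{\bv}_K^2,\qquad
 \tn{\bv}_K^2:=\sigma\|v\|_K^2+\|\nabla v\|_K^2
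   +k^2h_K^{-1}\|v-\bar v\|_{\partial K}^2 .
\]
Constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega$, the shape
regularity, and the number $\alpha_0$ below. They never depend on the cell sizes,
$k$ or $\sigma$.

\subsection{Weak formulation}

The method \cite{RW17,RW18} seeks $(\mathbf u,\mathbf p)\in V_h^\star\times Q_h^\star$
with
\begin{equation}\label{eq:hdg}
 a_h(\mathbf u,\bv)+b_h(\mathbf p,\bv)=(f,v),\qquad b_h(\bq,\mathbf u)=0
 \qquad\forall(\bv,\bq)\in V_h^\star\times Q_h^\star,
\end{equation}
where
\begin{align*}
 a_h(\mathbf u,\bv)&:=\sum_K\Big(\sigma(u,v)_K+(\nabla u,\nabla v)_K
   +\alpha h_K^{-1}\langle u-\bar u,v-\bar v\rangle_{\partial K}\\
 &\hspace{5em}-\langle u-\bar u,\partial_nv\rangle_{\partial K}
   -\langle\partial_nu,v-\bar v\rangle_{\partial K}\Big),\\
 b_h(\bq,\bv)&:=-(q,\dv v)+\sum_F\langle\bar q,\jump v\rangle_F .
\end{align*}
We take the usual penalty $\alpha=\alpha_0k^2$. By the trace inequality in
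\eqref{eq:inverse}, we can fix $\alpha_0$, independently of $k$, so large that the
contribution of each cell to $a_h(\bv,\bv)$ is equivalent to $\tn{\bv}_K^2$.

Let $A$ and $B$ be the matrices of $a_h$ and $b_h$. We represent a functional $g$
on $Q_h^\star$ by the pair $(\gamma,\bar\gamma)\in Q_h^\star$ for which
$g(\bq)=-(\gamma,q)+\sum_F\langle\bar\gamma,\bar q\rangle_F$. Then
\[
 B\bv=g\quad\Longleftrightarrow\quad \dv v=\gamma\ \text{ and }\ \jump v=\bar\gamma .
\]
Let $\cG$ be the space of functionals that vanish on the constant pressure
$(1,1)$. It contains the range of $B$.

\subsection{The inf-sup condition}

We measure the divergence in a norm that rewards cell-wise smoothness. For
$r\in L^2(K)$ put
\begin{align*}
 |r|_{+,K}&:=\inf_{r=r_1+r_2}
   \big(\|r_1\|_K+h_K\|\nabla r_1\|_K+k^{1/2}\|r_2\|_K\big),\\
 |r|_{-,K}&:=\sup_{\phi\in H^1(K)}
   \frac{(r,\phi)_K}{\|\nabla\phi\|_K+h_K^{-1}\|\phi\|_K}+h_Kk^{-1}\|r\|_K ,
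\end{align*}
where $r_1\in H^1(K)$ and $r_2\in L^2(K)$. Set
$[r]_K^2:=|r|_{+,K}^2+\sigma|r|_{-,K}^2$ and $[r]^2:=\sum_K[r]_K^2$. The
definitions, with the test function $\phi=\Pi_0r$, give
\begin{equation}\label{eq:br1}
 \|r\|_K\le|r|_{+,K}\le k^{1/2}\|r\|_K,\qquad
 (1+\sigma h_K^2)\|\Pi_0r\|_K^2\le[r]_K^2 .
\end{equation}
An inverse inequality at fixed degree gives
\begin{equation}\label{eq:br2}
 [r]_K^2\lesssim(1+\sigma h_K^2)\|r\|_K^2\qquad\text{for }r\in P_d(K).
\end{equation}
For a functional $\ell$ on $Y_h$ that vanishes on constants, let
$D(\ell):=\sup_{\phi\in Y_h}\ell(\phi)/\|\nabla\phi\|$. For a function $r$ of zero
mean we write $D(r)$ when $\ell=(r,\cdot)$.

The following lemma is the goal of this subsection. Its proof comes after three
preparatory lemmas.

\begin{lemma}[Stability of $b_h$]\label{lem:global}
For each $r\in Q_h$ of zero mean there is $\mathbf z\in V_h^\star$ with
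$\dv z=r$, $\jump z=0$ and
\[
 \tn{\mathbf z}^2\lesssim[r]^2+\sigma D(r)^2 .
\]
\end{lemma}

Both local lemmas rest on one identity. Number the vertices of a cell $K$ locally
as $x_0,\dots,x_d$. Let $F_j$ be the facet opposite $x_j$, and $\delta_j$ its
distance from $x_j$. The divergence theorem for $(x-x_j)uw$ gives, for
$u,w\in H^1(K)$,
\begin{equation}\label{eq:rellich}
 \delta_j\langle u,w\rangle_{F_j}
 =d\,(u,w)_K+((x-x_j)\cdot\nabla u,w)_K+(u,(x-x_j)\cdot\nabla w)_K .
\end{equation}

\begin{lemma}[Lifting of normal traces]\label{lem:lift}
Let $\mu\in L^2(\partial K)$ be a polynomial of degree at most $k$ on each facet.
There is $\Lambda\mu\in P_k(K)^d$, orthogonal to $P_{k-2}(K)^d$, with
$\Lambda\mu\cdot n=\mu$ on $\partial K$ and
\[
 k^{1/2}h_K^{-1/2}\|\Lambda\mu\|_K+\|\Lambda\mu\|_{\partial K}
 +k^{-1}h_K^{1/2}\|\nabla\Lambda\mu\|_K\lesssim\|\mu\|_{\partial K}.
\]
\end{lemma}

\begin{proof}
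Scale so that $h_K=1$. Let $\mathcal H_m$ be the orthogonal complement of
$P_{m-1}(K)$ in $P_m(K)$. For $u\in\mathcal H_m$ we have
$(x-x_j)\cdot\nabla u-mu\in P_{m-1}$. Hence \eqref{eq:rellich} gives
\begin{align}
 \delta_j\langle u,w\rangle_{F_j}&=(2m+d)(u,w)_K
   &&u,w\in\mathcal H_m,\label{eq:same}\\
 \delta_j\langle u,w\rangle_{F_j}&=((x-x_j)\cdot\nabla u,w)_K
   &&u\in\mathcal H_k,\ w\in\mathcal H_{k-1}.\label{eq:adjacent}
\end{align}
By \eqref{eq:same} and a dimension count, restriction is a bijection from
$\mathcal H_k$ to $P_k(F_j)$. Write $\mu|_{F_j}=u_j|_{F_j}$ with
$u_j\in\mathcal H_k$. Then $\|\mu\|_{\partial K}^2\simeq k\sum_j\|u_j\|_K^2$.

Put $Z:=(\mathcal H_k\oplus\mathcal H_{k-1})^d$ and
$s:=\sup_{z\in Z}\langle\mu,z\cdot n\rangle_{\partial K}/\|z\|_K$. We claim that
$s\gtrsim k^{1/2}\|\mu\|_{\partial K}$. For $t_j:=x_j-x_0$ and $z=wt_j$,
\begin{equation}\label{eq:test}
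 \langle\mu,z\cdot n\rangle_{\partial K}
 =\delta_0\langle u_0,w\rangle_{F_0}-\delta_j\langle u_j,w\rangle_{F_j}.
\end{equation}
If $w\in\mathcal H_k$, this equals $(2k+d)(u_0-u_j,w)_K$. Therefore
$k\|u_0-u_j\|_K\lesssim s$. If $w\in\mathcal H_{k-1}$, then by
\eqref{eq:adjacent} the right-hand side of \eqref{eq:test} equals
\[
 (t_j\cdot\nabla u_0,w)_K+\delta_j\langle u_0-u_j,w\rangle_{F_j}.
\]
By \eqref{eq:same}, the last term is
$\lesssim k\|u_0-u_j\|_K\|w\|_K\lesssim s\|w\|_K$. The $t_j$ form a basis, so the
projection $\xi$ of $\nabla u_0$ onto $\mathcal H_{k-1}^d$ satisfies
$\|\xi\|_K\lesssim s$. Now $\nabla u_0-\xi\in P_{k-2}^d$, and $(x-x_0)u_0$ is
orthogonal to that space. Thus
\[
 k\|u_0\|_K^2=(\nabla u_0,(x-x_0)u_0)_K=(\xi,(x-x_0)u_0)_K\lesssim s\|u_0\|_K .
\]
It follows that $k\|u_j\|_K\lesssim s$ for all $j$, which proves the claim.

The claim bounds the adjoint of $z\mapsto z\cdot n$ from below. Hence each $\mu$
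equals $z\cdot n$ for some $z\in Z$ with
$\|z\|_K\lesssim k^{-1/2}\|\mu\|_{\partial K}$. Set $\Lambda\mu:=z$. By
\eqref{eq:same}, $\|z\|_{\partial K}\lesssim k^{1/2}\|z\|_K$. Finally
$(z,\nabla^2z)_K=0$, so \eqref{eq:inverse} gives
$\|\nabla z\|_K^2=\langle\partial_nz,z\rangle_{\partial K}
\lesssim k\|\nabla z\|_K\|z\|_{\partial K}$.
\end{proof}

\begin{lemma}[Local right inverse of the divergence]\label{lem:local}
For each $r\in P_{k-1}(K)$ there is $z\in P_k(K)^d$ with $z\cdot n=0$ on
$\partial K$, $\dv z=r-\Pi_0r$ and $\tn{(z,0)}_K\lesssim[r]_K$.
\end{lemma}

\begin{proof}
By \eqref{eq:br1} and \eqref{eq:br2} we may assume $\Pi_0r=0$. It suffices to
bound $\|\nabla z\|_K+kh_K^{-1/2}\|z\|_{\partial K}$ by $|r|_{+,K}$ and $\|z\|_K$
by $|r|_{-,K}$. By the Piola transformation we may do this on a fixed reference
simplex $K$.

We first recall a trace estimate for $\Pi_k$ (compare \cite{Ch,MW}). For
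$\phi\in H^m(K)$, $m\in\{1,2\}$, apply \eqref{eq:rellich} with
$u=w=\zeta:=\phi-\Pi_k\phi$. Since $\zeta$ is orthogonal to $P_k$,
\[
 \delta_j\|\zeta\|_{F_j}^2
 =d\|\zeta\|_K^2+2\big(\zeta,(I-\Pi_k)((x-x_j)\cdot\nabla\phi)\big)_K .
\]
With \eqref{eq:jackson} this gives
\begin{equation}\label{eq:projtrace}
 \|\phi-\Pi_k\phi\|_{\partial K}\lesssim k^{1/2-m}\|\phi\|_{H^m(K)} .
\end{equation}

Let $\mathcal B$ be the Bogovski\u{\i} operator \eqref{eq:bog} on $K$, and set
\[
 w:=\mathcal Br,\qquad \eta:=w-\Pi_kw,\qquad z:=\Pi_kw+\Lambda(\eta\cdot n).
\]
On $\partial K$ we have $\eta=-\Pi_kw$, so $z$ is well defined and $z\cdot n=0$.
For $q\in P_{k-1}$ we have $(z,\nabla q)_K=(w,\nabla q)_K$, and hence $\dv z=r$.
Integration by parts and the orthogonality of $\eta$ to $P_k^d$ give
\[
 \|\nabla\Pi_kw\|_K^2=(\nabla\Pi_kw,\nabla w)_K
   -\langle\partial_n\Pi_kw,\eta\rangle_{\partial K}.
\]
So $\|\nabla\Pi_kw\|_K\lesssim\|\nabla w\|_K+k\|\eta\|_{\partial K}$ by
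\eqref{eq:inverse}. Together with Lemma~\ref{lem:lift},
\begin{equation}\label{eq:zbounds}
 \|\nabla z\|_K+k\|z\|_{\partial K}\lesssim\|r\|_K+k\|\eta\|_{\partial K},\qquad
 \|z\|_K\lesssim\|w\|_K+k^{-1/2}\|\eta\|_{\partial K}.
\end{equation}
By \eqref{eq:bog} and \eqref{eq:projtrace} with $m=1$, the second inequality gives
$\|z\|_K\lesssim\|r\|_{H^1(K)'}+k^{-1}\|r\|_K\lesssim|r|_{-,K}$.

It remains to prove $k\|\eta\|_{\partial K}\lesssim|r|_{+,K}$. Let $r=r_1+r_2$ and
$\chi:=\min\{1,k\operatorname{dist}(x,\partial K)\}$. The $L^2$ norm of $r_1$ over
the strip $\{\chi<1\}$ is $\lesssim k^{-1/2}\|r_1\|_{H^1(K)}$. Hence
$\chi r_1\in H^1_0(K)$ and
\[
 \|\chi r_1\|_{H^1(K)}\lesssim k^{1/2}\|r_1\|_{H^1(K)},\qquad
 \|r-\chi r_1\|_K\lesssim k^{-1/2}\|r_1\|_{H^1(K)}+\|r_2\|_K .
\]
Apply \eqref{eq:projtrace} to $\mathcal B(\chi r_1)$ with $m=2$ and to
$\mathcal B(r-\chi r_1)$ with $m=1$. The result is
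$k\|\eta\|_{\partial K}\lesssim\|r_1\|_{H^1(K)}+k^{1/2}\|r_2\|_K$. Now take the
infimum over all splittings of $r$.
\end{proof}

Cell means are handled with two standard low-order tools. The first is an
averaging operator of Cl\'ement type, $I_hv:=\sum_ic_i\lambda_i\in Y_{h,0}^d$. Here
$c_i$ is the mean of $v$ over $\omega_i$ if $x_i\in\Omega$, and $c_i=0$ if
$x_i\in\partial\Omega$. The second is a function
$\boldsymbol\psi_F\in V_h^\star$ for each interior facet $F$, with unit normal $n_F$.
For $k\ge d$ it is the Bernardi--Raugel bubble $n_F\prod_{x_i\in F}\lambda_i$
\cite{BR}, paired with its trace. For $k<d$ it is the lowest-order
Raviart--Thomas basis function of $F$, with $\psi_F\cdot n_F=1$ on $F$, paired with
$\bar\psi_F=0$.

\begin{lemma}[Low-order operators]\label{lem:low}
\leavevmode
\begin{enumerate}
\item[(a)] For $\bv\in V_h^\star$ or $\bv\in H^1_0(\Omega)^d$,
\[
 \sum_i(\sigma+h_i^{-2})\big(\|v-c_i\|_{\omega_i}^2+\|v-I_hv\|_{\omega_i}^2\big)
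 +\tn{I_hv}^2+[\dv I_hv]^2\lesssim\tn{\bv}^2 .
\]
\item[(b)] Let $m$ be piecewise constant, supported in $\omega_i$ and of zero mean.
There is a linear combination $\bbeta$ of the $\boldsymbol\psi_F$, $F\in\cF_i$, with
\[
 \jump\beta=0,\qquad\Pi_0\dv\beta=m,\qquad
 \tn{\bbeta}^2+[\dv\beta]^2\lesssim(1+\sigma h_i^2)\|m\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let
$\epsilon_i^2:=\sum_{K\in\cT_i}(\|\nabla v\|_K^2+h_K^{-1}\|v-\bar v\|_{\partial K}^2)$.
By the Poincar\'e and trace inequalities, the means of $v$ on adjacent cells of
$\cT_i$ differ by $\lesssim h_i^{1-d/2}\epsilon_i$. The same bound holds for the
mean itself on a cell with a boundary facet. Following chains of adjacent cells
gives $\|v-c_i\|_{\omega_i}\lesssim h_i\epsilon_i$. Also
$\|v-c_i\|_{\omega_i}\le\|v\|_{\omega_i}$. The other terms are bounded using
$v-I_hv=\sum_i\lambda_i(v-c_i)$, $\nabla I_hv=\sum_i(c_i-v)\otimes\nabla\lambda_i$,
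\eqref{eq:br2} and the inverse inequality for linear functions.

(b) The function $\psi_F$ has no normal jumps. Its flux is $\simeq h_i^{d-1}$
through $F$ and zero through all other facets. Moreover
$\tn{\boldsymbol\psi_F}^2+[\dv\psi_F]^2\lesssim(1+\sigma h_i^2)h_i^{d-2}$, because
the penalty term vanishes for $k\ge d$ and has bounded $k$ otherwise. Choose the
fluxes along a spanning tree of $\cT_i$ so that $\int_K\dv\beta=\int_Km$ on each
cell. The resulting coefficients are $\lesssim h_i^{1-d/2}\|m\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Put $\mathcal E:=[r]^2+\sigma D(r)^2$ and $r_0:=\Pi_0r$. For $\phi\in H^1(\Omega)$,
let $\phi_1\in Y_h$ have the patch means of $\phi$ as nodal values at all vertices.
Then $\sum_Kh_K^{-2}\|\phi-\phi_1\|_K^2+\|\nabla\phi_1\|^2\lesssim\|\nabla\phi\|^2$,
and
\[
 (r_0,\phi)=(r_0,\phi-\phi_1)-(r,\phi_1-\Pi_0\phi_1)+(r,\phi_1).
\]
Since $h_K\|r_0\|_K\le|r|_{-,K}$, we obtain
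$\|r_0\|_{H^1(\Omega)'}^2\lesssim\sum_K|r|_{-,K}^2+D(r)^2$. Let
$w:=\mathcal Br_0\in H^1_0(\Omega)^d$, where $\mathcal B$ now acts on $\Omega$. Then
$\dv w=r_0$ and $\tn{w}^2\lesssim\mathcal E$.

Set $e:=w-I_hw$ and $m_i:=\Pi_0\dv(\lambda_ie)$. Each $m_i$ is supported in
$\omega_i$ and has zero mean, and $\sum_im_i=\dv e=r_0-\dv I_hw$. By
\eqref{eq:br1} and Lemma~\ref{lem:low}(a),
\[
 \sum_i(1+\sigma h_i^2)\|m_i\|^2\lesssim
 \sum_K(1+\sigma h_K^2)\big(\|r_0\|_K^2+\|\dv I_hw\|_K^2+h_K^{-2}\|e\|_K^2\big)
 \lesssim\mathcal E .
\]
Let $\bbeta_i$ correspond to $m_i$ as in Lemma~\ref{lem:low}(b), and put
$\mathbf y:=I_hw+\sum_i\bbeta_i$. Then $\jump y=0$, $\Pi_0\dv y=r_0$ and
$\tn{\mathbf y}^2+[\dv y]^2\lesssim\mathcal E$. To obtain $\mathbf z$, add to $y$
on each cell the function that Lemma~\ref{lem:local} provides for $r-\dv y$.
\end{proof}

Lemma~\ref{lem:lift} produces any prescribed jump, and Lemma~\ref{lem:global} then
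corrects the divergence. The range of $B$ is therefore exactly $\cG$, and we can
define
\[
 N(g):=\min\{\tn{\bv}:\bv\in V_h^\star,\ B\bv=g\},\qquad g\in\cG .
\]

\subsection{Reduced problems}

We consider two forms of static condensation.
\begin{itemize}
\item[(I)] The cell velocity is eliminated, as in \cite{RW18}. The remaining
pressure unknown is $(p,\bar p)$, and we set $U:=V_h$.
\item[(II)] The cell velocity and the cell pressure are eliminated, as in
\cite{RW22,HLR25,HLR26}. The remaining pressure unknown is $\bar p$, and we set
$U:=\{v\in V_h:\dv v=0\}$.
\end{itemize}
The divergence maps $P_k(K)^d$ onto $P_{k-1}(K)$. So (II) amounts to restricting
$u$ and $v$ in \eqref{eq:hdg} to $U$, dropping $p$, and then eliminating $u$. In
both cases the condensed matrix has the form
\begin{equation}\label{eq:condensed}
 \bar{\mathbb A}=\begin{bmatrix}\bar A&\bar B^T\\ \bar B&-\bar C\end{bmatrix},
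\end{equation}
with $\bar C$ positive semidefinite. (The sign of $\bar C$ is opposite to that in
\cite{RW18}.) The matrix $\bar A$ is positive definite and represents
\[
 \bar a_h(\bar v,\bar v):=\min_{v\in U}a_h((v,\bar v),(v,\bar v)).
\]
Eliminating $u$ and then $\bar u$ is the same as eliminating both at once. Hence
$S:=\bar C+\bar B\bar A^{-1}\bar B^T$ equals $BA^{-1}B^T$, with $A$ and $B$
restricted to $U\times\bar V_h$ and to the remaining pressure unknown. With
$\dagger$ denoting the pseudoinverse, it follows that
\begin{equation}\label{eq:Sdual}
 g^TS^\dagger g=\min\{a_h(\bv,\bv):B\bv=g\}\simeq N(g)^2
\end{equation}
for $g$ in the range of $S$. In case (I) this range is $\cG$. In case (II) it
consists of the elements of $\cG$ with $\gamma=0$. In both cases the kernel of $S$
is spanned by the constant pressure.

\begin{lemma}[Bound for $\bar a_h$]\label{lem:abar}
Let $\bv\in V_h^\star$. In case (I), $\bar a_h(\bar v,\bar v)\lesssim\tn{\bv}^2$. In
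case (II),
\[
 \bar a_h(\bar v,\bar v)\lesssim\tn{\bv}^2+[\dv v]^2+k^2\|\Pi_0\dv v\|^2 .
\]
\end{lemma}

\begin{proof}
Case (I) is immediate. In case (II), on each cell subtract from $v$ the function
of Lemma~\ref{lem:local} for $r=\dv v$, and also the function
$y:=(\Pi_0r)(x-x_K)/d$, where $x_K$ is the barycentre. The result lies in $U$.
Since $\tn{(y,0)}_K^2\lesssim(k^2+\sigma h_K^2)\|\Pi_0r\|_K^2$, the bound follows
from \eqref{eq:br1}.
\end{proof}

%-----------------------------------------------------------------------------
\section{Preconditioning}
\label{sec:prec}

We first approximate the pressure Schur complement of the full problem. We then
pass to the condensed problems, and finally treat their velocity block.

\subsection{The full discrete problem}

Let $V_i^\star$ consist of the restrictions of functions in $V_h^\star$ to the cells
of $\cT_i$ and the facets of $\cF_i$. Let $A_i$ be the matrix of the squared norm
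\[
 \tn{\bv}_i^2:=\sum_{K\in\cT_i}\Big((\sigma+h_K^{-2})\|v\|_K^2+\|\nabla v\|_K^2
 +k^2h_K^{-1}\!\!\sum_{F\in\cF_i,\,F\subset\partial K}\!\!\|v-\bar v\|_F^2\Big).
\]
No condition is imposed on the facets opposite $x_i$. Let
$Q_i^\star\subset Q_h^\star$ be the pressures supported on $\cT_i$ and $\cF_i$, and
let $R_i$ restrict functionals to $Q_i^\star$. Let $B_i$ be the matrix of $b_h$ on
$Q_i^\star\times V_i^\star$, and $S_i:=B_iA_i^{-1}B_i^T$.

The matrix $S_i$ is positive definite. Indeed, suppose $B_i^T\bq=0$. On each
$K\in\cT_i$ we then have
$(\nabla q,v)_K+\langle\bar q-q,v\cdot n\rangle_{\partial K}=0$ for all
$v\in P_k(K)^d$. Taking $v=\Lambda(\bar q-q)$ and then $v=\nabla q$ shows that $q$
is constant and that $\bar q=q$ on $\partial K$. Since $\bar q=0$ on the facet
opposite $x_i$, we get $\bq=0$. Consequently
\[
 N_i(g)^2:=(R_ig)^TS_i^{-1}R_ig
 =\min\{\tn{\bv}_i^2:\dv v=\gamma\text{ on }\cT_i,\
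   \jump v=\bar\gamma\text{ on }\cF_i\}.
\]

For the coarse pressure space, define $J:Y_h\to Q_h^\star$ by
$J\phi:=(\Pi_{k-1}\phi,\phi|_\Gamma)$. Integration by parts gives
\begin{equation}\label{eq:J}
 b_h(J\phi,\bv)=(\nabla\phi,v).
\end{equation}
Let $L$ be the stiffness matrix of the Laplacian on $Y_h$. The pressure
preconditioner is the symmetric positive definite matrix
\begin{equation}\label{eq:H}
 H:=\sum_iR_i^TS_i^{-1}R_i+\sigma JL^\dagger J^T .
\end{equation}

\begin{lemma}[Equivalence with the inverse Schur complement]\label{lem:schur}
For all $g\in\cG$,
\[
 g^THg=\sum_iN_i(g)^2+\sigma D(g\circ J)^2\simeq N(g)^2 .
\]
\end{lemma}

To prove this we must join local solutions. Multiplication by $\lambda_i$ would
raise the degree, so we modify it. On a cell or facet that contains $x_i$, define
\begin{equation}\label{eq:T}
 T_iu:=\lambda_iu+k^{-1}X_i\cdot\nabla u,\qquad X_i:=\lambda_i\,(x_i-x).
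\end{equation}
On all other cells and facets set $T_iu:=0$. The operator $T_i$ acts on vectors
componentwise, and $T_i\bv:=(T_iv,T_i\bar v)$.

\begin{lemma}[A degree-preserving partition of unity]\label{lem:T}
On each cell and facet, $T_i$ maps $P_k$ to $P_k$, and $\sum_iT_i=I$ on $P_k$. For
$\bv\in V_i^\star$ we have $T_i\bv\in V_h^\star$ and
\[
 \jump{T_iv}=T_i\jump v,\qquad \dv T_iv=T_i(\dv v)+\rho_i(v),\qquad
 \tn{T_i\bv}+[\rho_i(v)]\lesssim\tn{\bv}_i ,
\]
where $\rho_i(v)$ is supported in $\omega_i$.
\end{lemma}

\begin{proof}
On a simplex containing $x_i$ we have
$(x_i-x)\cdot\nabla\lambda_j=\lambda_j(x_i)-\lambda_j$. For a barycentric monomial
$\lambda^m=\prod_j\lambda_j^{m_j}$ with $\sum_jm_j=k$, it follows that
\[
 T_i\lambda^m=\frac{m_i}{k}\,\lambda^m .
\]
These monomials are a basis of $P_k$. This proves the first assertion, and shows
that $T_i$ commutes with restriction from a cell to each of its facets. The
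identity for the jump follows.

Now scale a cell $K\in\cT_i$ so that $h_K=1$. We have
$X_i=\sum_j\lambda_i\lambda_j(x_i-x_j)$. So the Bernstein inequality
\eqref{eq:bernstein} gives $\|T_iu\|\lesssim\|u\|$ for $u\in P_k$, both on $K$ and on
its facets. Differentiating \eqref{eq:T},
\[
 \partial_lT_iu=T_i\partial_lu+(\partial_l\lambda_i)u
   +k^{-1}(\partial_lX_i)\cdot\nabla u .
\]
Hence $\|\nabla T_iu\|_K\lesssim\|\nabla u\|_K+\|u\|_K$. Also
$T_iv-T_i\bar v=T_i(v-\bar v)$ on the facets of $\cF_i$, and both terms vanish on
the other facets. This proves $\tn{T_i\bv}\lesssim\tn{\bv}_i$.

The formula for $\partial_lT_iu$ gives the identity for the divergence, with
$\rho_i(v)=r_1+r_2$ and
\[
 r_1=\nabla\lambda_i\cdot v,\qquad r_2=k^{-1}\sum_l(\partial_lX_i)\cdot\nabla v_l .
\]
This splitting shows that $|\rho_i(v)|_{+,K}\lesssim\|v\|_K+\|\nabla v\|_K$. Next,
$\|r_1\|_K\lesssim\|v\|_K$, and by \eqref{eq:inverse},
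$k^{-1}\|r_2\|_K\lesssim k^{-2}\|\nabla v\|_K\lesssim\|v\|_K$. Integration by parts
and \eqref{eq:inverse} give
\[
 |(r_2,\phi)_K|\lesssim k^{-1}\big(\|v\|_K+\|v\|_{\partial K}\big)\|\phi\|_{H^1(K)}
 \lesssim\|v\|_K\|\phi\|_{H^1(K)} .
\]
For general $h_K$ these estimates read
$|\rho_i(v)|_{+,K}\lesssim h_K^{-1}\|v\|_K+\|\nabla v\|_K$ and
$|\rho_i(v)|_{-,K}\lesssim\|v\|_K$. Thus $[\rho_i(v)]\lesssim\tn{\bv}_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
The equality follows from the definitions. Let $\bv$ attain $N(g)$. The restriction
of $(v-c_i,\bar v-c_i)$ belongs to $V_i^\star$ and is admissible for $N_i(g)$,
because $c_i=0$ unless all facets of $\cF_i$ are interior. By
Lemma~\ref{lem:low}(a), $\sum_iN_i(g)^2\lesssim\tn{\bv}^2$. By \eqref{eq:J},
$D(g\circ J)\le\|v\|$. Hence $g^THg\lesssim N(g)^2$.

Conversely, let $\bv_i$ attain $N_i(g)$, and put $\bv:=\sum_iT_i\bv_i$. By
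Lemma~\ref{lem:T},
\[
 \jump v=\sum_iT_i\bar\gamma=\bar\gamma,\qquad
 \dv v=\gamma+r,\qquad r:=\sum_i\rho_i(v_i).
\]
Since each cell lies in $d+1$ patches, the same lemma gives
$\tn{\bv}^2+[r]^2\lesssim\sum_iN_i(g)^2$. Note that $r=\dv v-\gamma\in Q_h$. By
\eqref{eq:J},
\[
 (r,\phi)=g(J\phi)-(\nabla\phi,v)\qquad\forall\phi\in Y_h .
\]
So $r$ has zero mean and $D(r)\le D(g\circ J)+\|v\|$. Let $\mathbf z$ correspond to
$r$ as in Lemma~\ref{lem:global}. Then $B(\bv-\mathbf z)=g$, and
\[
 N(g)^2\le\tn{\bv-\mathbf z}^2\lesssim\tn{\bv}^2+[r]^2+\sigma D(g\circ J)^2
 \lesssim g^THg .\qedhere
\]
\end{proof}

\subsection{Preconditioners for the condensed problems}

In case (I) let $\hat S^{-1}:=H$. In case (II) let $\hat S^{-1}$ be the diagonal
block of $H$ that belongs to the facet pressure.

\begin{corollary}[Spectral equivalence for the condensed Schur complement]
\label{cor:schur}
In both cases the nonzero eigenvalues of $\hat S^{-1}S$ are $\simeq1$.
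\end{corollary}

\begin{proof}
If $Sq=\lambda\hat Sq$ with $\lambda\ne0$, then $g:=Sq$ satisfies
$g^T\hat S^{-1}g=\lambda\,g^TS^\dagger g$. Apply Lemma~\ref{lem:schur} and
\eqref{eq:Sdual}.
\end{proof}

For the velocity, let $\bar V_i\subset\bar V_h$ be the functions supported on
$\cF_i$. Let the coarse space $\bar V_0$ be spanned by the traces of $Y_{h,0}^d$
and the functions $\bar\psi_F$. (In case (I) the $\bar\psi_F$ may be omitted.) With
$E_i$ the matrix of the inclusion $\bar V_i\subset\bar V_h$, define
\begin{equation}\label{eq:R}
 \bar R^{-1}:=\sum_{i\ge0}E_i(E_i^T\bar AE_i)^{-1}E_i^T .
\end{equation}

\begin{theorem}[A degree-robust preconditioner for the condensed Stokes problems]
\label{thm:main}
Let $d\ge2$, $k\ge1$ and $\sigma\ge0$. Let $\bar{\mathbb A}$ be the matrix
\eqref{eq:condensed} in case (I) or (II), and let
$\bar{\mathbb P}:=\bdiag(\bar R,\hat S)$. Then
$\bar{\mathbb P}^{-1}\bar{\mathbb A}$ has a simple zero eigenvalue, which belongs to
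the constant pressure. All its other eigenvalues lie in
\[
 [-C_1,-C_2]\cup[C_3,C_4].
\]
The positive constants $C_1,\dots,C_4$ depend only on $\Omega$, the shape regularity
of the mesh and $\alpha_0$. In particular they are independent of the cell sizes,
of $k$ and of $\sigma$.
\end{theorem}

\begin{proof}
Both terms of $S=\bar C+\bar B\bar A^{-1}\bar B^T$ are semidefinite, so $\bar C$ and
$\bar B^T$ vanish on the kernel of $S$. Hence the constant pressure spans the
kernel of $\bar{\mathbb A}$. Restrict all forms to the $\bar{\mathbb P}$-orthogonal
complement of this kernel, which is invariant under
$\bar{\mathbb P}^{-1}\bar{\mathbb A}$. On it,
$\bar{\mathbb P}\simeq\bdiag(\bar A,S)$, by Corollary~\ref{cor:schur} and
Lemma~\ref{lem:R} below. By the min--max principle it suffices to treat the
preconditioner $\bdiag(\bar A,S)$, for which the argument is standard (compare
\cite{PW}). The preconditioned matrix is similar to
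\[
 \begin{bmatrix}I&G^T\\G&GG^T-I\end{bmatrix},\qquad
 G:=S^{-1/2}\bar B\bar A^{-1/2},
\]
and $\|G\|\le1$ because $\bar C$ is semidefinite. By the singular value
decomposition, each eigenvalue is $\pm1$ or $\frac12(s^2\pm\sqrt{s^4+4})$ with
$0\le s\le1$. These numbers lie in
$[-1,\frac{1-\sqrt5}2]\cup[1,\frac{1+\sqrt5}2]$.
\end{proof}

The number of preconditioned MINRES iterations needed for a given residual
reduction is therefore bounded uniformly in all four parameters. One application
of $\bar{\mathbb P}^{-1}$ requires two local solves per vertex and one coarse
velocity solve. For $\sigma>0$ it also requires one piecewise linear Poisson
solve. The sizes of the coarse problems are bounded independently of $k$. Each of
these solves may be replaced by a uniformly spectrally equivalent one.

\subsection{Characterization of $\bar A$}

In case (I), the next lemma is an HDG counterpart of the results in
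\cite{SMPZ,LZ}. In case (II) the divergence constraint must also be respected.

\begin{lemma}[Spectral equivalence of $\bar R$ and $\bar A$]\label{lem:R}
In both cases, $\bar v^T\bar R\bar v\simeq\bar a_h(\bar v,\bar v)$ for all
$\bar v\in\bar V_h$.
\end{lemma}

\begin{proof}
By the additive Schwarz identity \cite[Chapter~2]{TW}, $\bar v^T\bar R\bar v$ is the
minimum of $\sum_{i\ge0}\bar a_h(\bar v_i,\bar v_i)$ over all splittings
$\bar v=\sum_{i\ge0}\bar v_i$ with $\bar v_i\in\bar V_i$. The form $\bar a_h$ is a sum
of nonnegative cell contributions, and each of these involves at most $d+2$ of the
subspaces. Hence $\bar a_h(\bar v,\bar v)\le(d+2)\bar v^T\bar R\bar v$.

For the converse, let $v\in U$ be the minimizer in the definition of
$\bar a_h(\bar v,\bar v)$. Then $\bv=(v,\bar v)$ satisfies
$\tn{\bv}^2\simeq\bar a_h(\bar v,\bar v)$. Put $\be:=\bv-I_hv$. By
Lemmas~\ref{lem:low}(a) and~\ref{lem:T},
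\begin{equation}\label{eq:split}
 \bv=I_hv+\sum_{i\ge1}T_i\be,\qquad
 \tn{I_hv}^2+\sum_{i\ge1}\big(\tn{T_i\be}^2+[\rho_i(e)]^2\big)\lesssim\tn{\bv}^2 .
\end{equation}
In case (I), Lemma~\ref{lem:abar} completes the proof.

In case (II), $\dv e=-\dv I_hv$ is piecewise constant, so
$\dv T_ie=-\lambda_i\dv I_hv+\rho_i(e)$. Let $m_i:=\Pi_0\dv T_ie$. By
\eqref{eq:br1}, \eqref{eq:br2}, \eqref{eq:split} and Lemma~\ref{lem:low}(a),
\[
 \sum_{i\ge1}(1+\sigma h_i^2)\|m_i\|^2\lesssim\sum_{i\ge1}[\dv T_ie]^2
 \lesssim\tn{\bv}^2 .
\]
Let $\mu_i$ equal the mean of $m_i$ over $\omega_i$ on $\omega_i$, and zero elsewhere.
The function $T_i\bar e$ is single-valued and vanishes on $\partial\omega_i$.
Therefore
\[
 \int_{\omega_i}\mu_i=\sum_{K\in\cT_i}\int_{\partial K}(T_ie-T_i\bar e)\cdot n,
 \qquad\text{and so}\qquad k^2\|\mu_i\|^2\lesssim\tn{T_i\be}^2 .
\]
Let $\bbeta_i$ correspond to $m_i-\mu_i$ as in Lemma~\ref{lem:low}(b), and set
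\[
 \bv_i:=T_i\be-\bbeta_i\quad(i\ge1),\qquad \bv_0:=I_hv+\sum_{i\ge1}\bbeta_i .
\]
These functions sum to $\bv$, and $\bar v_i\in\bar V_i$. We have
$\Pi_0\dv v_i=\mu_i$ for $i\ge1$. Since $\dv v=0$, we also have
$\Pi_0\dv v_0=-\sum_{i\ge1}\mu_i$. The preceding bounds give
\[
 \sum_{i\ge0}\big(\tn{\bv_i}^2+[\dv v_i]^2+k^2\|\Pi_0\dv v_i\|^2\big)
 \lesssim\tn{\bv}^2 ,
\]
and Lemma~\ref{lem:abar} again completes the proof.
\end{proof}

%-----------------------------------------------------------------------------
\section{Mass matrices and a three-dimensional example}
\label{sec:example}

We now examine how the earlier pressure blocks depend on $k$, in the setting of
\cite{RW18}: case (I) with $\sigma=0$. Let $M$ and $\bar M$ be the matrices of
$\|q\|^2$ and $\sum_Kh_K\|\bar q\|_{\partial K}^2$, and put
$\mathcal M_\theta:=\bdiag(M,\theta\bar M)$. Let $\mathcal C$ consist of the cell and
facet diagonal blocks of $\bar C$. Theorems~2 and~3 of \cite{RW18} use
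$\mathcal M_1$ and $\mathcal C$, and the scaling $\theta=\alpha^{-1}$ appears in
\cite{HLR26}.

For a symmetric positive definite $P$, let $\kappa(P)$ be the ratio of the largest
to the smallest nonzero eigenvalue of $P^{-1}S$. The inf-sup constant of the BDM
velocity space is
\[
 \beta_k:=\inf\Big\{\frac{\|\gamma\|}{N((\gamma,0))}:\
   0\ne\gamma\in Q_h,\ \int_\Omega\gamma=0\Big\}.
\]

\begin{theorem}[Degree dependence of mass matrix preconditioners]\label{thm:mass}
Let $\sigma=0$ and $k\ge2$, and let the mesh have at least two cells.
\begin{enumerate}
\item[(a)] $\kappa(\mathcal M_1)\gtrsim k^2$ and $\kappa(\mathcal C)\gtrsim k^2$.
\item[(b)] $\beta_k\gtrsim k^{-1/2}$ and $\kappa(\mathcal M_{k^{-2}})\lesssim k$.
\item[(c)] Let $d=3$, and suppose that some edge belongs to only one tetrahedron.
Then $\beta_k\simeq k^{-1/2}$, and $\kappa(\bdiag(M,P'))\gtrsim k$ for every
symmetric positive definite facet block $P'$.
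\end{enumerate}
\end{theorem}

The hypothesis of (c) holds, for example, on every uniform Kuhn triangulation of a
cube.

\begin{proof}
By \eqref{eq:Sdual}, the extreme nonzero eigenvalues of $P^{-1}S$ are equivalent to
the extreme values on $\cG$ of $\mathcal R_P(g):=g^TP^{-1}g/N(g)^2$. We have
\[
 g^T\mathcal M_\theta^{-1}g\simeq\|\gamma\|^2
   +\theta^{-1}\sum_Fh_F^{-1}\|\bar\gamma\|_F^2 .
\]
The normal jump of $v$ equals that of $v-\bar v$, and therefore
\begin{equation}\label{eq:Nlower}
 \|\gamma\|^2+k^2\sum_Fh_F^{-1}\|\bar\gamma\|_F^2\lesssim N(g)^2 .
\end{equation}

(a) Let $g_1=(\gamma,0)$, where $\gamma\ne0$ is linear with zero mean on one cell and
vanishes elsewhere. By Lemma~\ref{lem:local}, \eqref{eq:br2} and
\eqref{eq:Nlower}, $N(g_1)\simeq\|\gamma\|$. So $\mathcal R_P(g_1)\simeq1$ whenever
$P=\bdiag(M,P')$. For $g=(0,\bar\gamma)\in\cG$, \eqref{eq:Nlower} gives
$\mathcal R_{\mathcal M_1}(g)\lesssim k^{-2}$. This proves the first bound.

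For $g=(\gamma,0)$ we have
$g^T\mathcal C^{-1}g\simeq\min\{\tn{(v,0)}^2:\dv v=\gamma\}$. Lemma~\ref{lem:local}
then gives $\mathcal R_{\mathcal C}(g_1)\lesssim1$. If $\gamma$ is piecewise constant
with zero mean, the divergence theorem on each cell shows that this minimum is
$\gtrsim k^2\|\gamma\|^2$. On the other hand $N(g)\lesssim\|\gamma\|$, by
Lemma~\ref{lem:global} and \eqref{eq:br2}. So
$\mathcal R_{\mathcal C}(g)\gtrsim k^2$.

(b) Lemma~\ref{lem:global} and \eqref{eq:br1} give
$N((\gamma,0))\lesssim k^{1/2}\|\gamma\|$, which is the bound on $\beta_k$. For
general $g\in\cG$, lift $\bar\gamma|_F$ into one cell adjacent to $F$ by
Lemma~\ref{lem:lift}. This gives $y\in V_h$ with $\jump y=\bar\gamma$ and
$\tn{(y,0)}^2\lesssim k^2\sum_Fh_F^{-1}\|\bar\gamma\|_F^2$. Applying the first bound
to $\gamma-\dv y$ yields $N(g)^2\lesssim k\,g^T\mathcal M_{k^{-2}}^{-1}g$. Combine
this with \eqref{eq:Nlower}.

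(c) In view of (b) and of $\mathcal R_P(g_1)\simeq1$, it suffices to find $\gamma\ne0$
of zero mean with $N((\gamma,0))^2\gtrsim k\|\gamma\|^2$. Let $K$ be the tetrahedron
in question. Its two facets that contain the edge lie on $\partial\Omega$. By the
Piola transformation we may assume that
\[
 K=\{x,y,z\ge0,\ x+y+z\le1\},
\]
that the edge is $E=K\cap\{x=y=0\}$, and that the two facets are
$F_x\subset\{x=0\}$ and $F_y\subset\{y=0\}$. Let $\ell_j$ be the orthonormal
Legendre polynomials on $(0,1)$. With $s:=1-x-y$, take
\[
 \gamma:=s^{k-1}\ell_{k-1}(z/s)\ \text{ on }K,\qquad \gamma:=0\ \text{ elsewhere}.
\]
Then $\gamma\in Q_h$ has zero mean, and
$\|\gamma\|^2=\int_0^1s^{2k-1}(1-s)\,ds\le k^{-2}$.

Suppose $B\bv=(\gamma,0)$, and write $v=(v_1,v_2,v_3)$ on $K$. Then $v_1=0$ on $F_x$
and $v_2=0$ on $F_y$. Testing $\dv v=\gamma$ on $E$ with $\ell_{k-1}$ gives
\begin{equation}\label{eq:edge}
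 1=\int_E(\partial_xv_1+\partial_yv_2+\partial_zv_3)\,\ell_{k-1}\,dz=:d_1+d_2+d_3 .
\end{equation}
For a polynomial $w(x,z)$ of degree at most $k$ on $F_y$, define
\[
 w^{(j)}(t):=\int_0^1w(1-t,t\zeta)\,\ell_j(\zeta)\,d\zeta .
\]
This is a polynomial of degree at most $k$ that is divisible by $t^j$. By Bessel's
inequality, $\|w\|_{F_y}^2\ge\int_0^1w^{(j)}(t)^2\,t\,dt$.

Take $w=v_1|_{F_y}$, which vanishes at $x=0$. Then $w^{(k-1)}$ is a multiple of
$t^{k-1}(1-t)$, and differentiation at $t=1$ shows that the coefficient is $d_1$.
Hence $\|v_1\|_{F_y}^2\gtrsim k^{-3}d_1^2$. By symmetry,
$\|v_2\|_{F_x}^2\gtrsim k^{-3}d_2^2$.

Next take $w=v_3|_{F_y}$. Then $w^{(k)}=ct^k$ with $c=\int_Ev_3\ell_k\,dz$, so
$\|v_3\|_{F_y}^2\ge c^2/(2k+2)$. Moreover
$d_3=c\int_0^1\ell_k'\ell_{k-1}=2c\sqrt{4k^2-1}$. Hence
$\|v_3\|_{F_y}^2\gtrsim k^{-3}d_3^2$.

By \eqref{eq:edge}, $\|v\|_{F_x\cup F_y}^2\gtrsim k^{-3}$. Since $\bar v=0$ on both
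facets,
\[
 \tn{\bv}^2\gtrsim k^2\|v\|_{F_x\cup F_y}^2\gtrsim k^{-1}\ge k\|\gamma\|^2 .\qedhere
\]
\end{proof}

The example is a quantitative form of the constraint that singular vertices and
edges impose on conforming elements \cite{SV}.

The lower bounds on $\kappa$ also rule out uniform eigenvalue bounds for the whole
system. Suppose that $\bar R\simeq\bar A$, and that the nonzero eigenvalues of
$\bdiag(\bar R,P)^{-1}\bar{\mathbb A}$ have moduli in $[c,c']$. Let $\lambda\ne0$ be an
eigenvalue of $P^{-1}S$ with eigenvector $q$. Applying $\bar{\mathbb A}$ to
$(-\bar A^{-1}\bar B^Tq,q)$ shows that $\lambda\ge c$. The formula
$S=\bar C+\bar B\bar A^{-1}\bar B^T$ shows that $\lambda\lesssim c'+c'^2$. Thus
$\kappa(P)\lesssim(c'+c'^2)/c$, and the constants in Theorems~2 and~3 of \cite{RW18}
cannot be chosen independently of $k$.

%-----------------------------------------------------------------------------
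\section{Conclusions}
\label{sec:concl}

Local problems on vertex patches, together with low-order coarse problems,
precondition both condensed forms of the HDG method uniformly in the mesh size,
polynomial degree, viscosity and time step. This holds although the inf-sup
constant can decay like $k^{-1/2}$ in three dimensions, which prevents a pressure
mass matrix from achieving the same. The results concern simplicial meshes and a
fixed ratio $\alpha/k^2$. They bound the number of iterations; the cost of an exact
patch solve still grows with $k$, and we report no numerical experiments.

%-----------------------------------------------------------------------------
\appendix
\section{Auxiliary results}
\label{sec:aux}

The following known results are used above.

\paragraph{Inverse inequalities.}
For $u\in P_k(K)$, the trace and Markov inequalities state that
\begin{equation}\label{eq:inverse}
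 \|u\|_{\partial K}\lesssim kh_K^{-1/2}\|u\|_K,\qquad
 \|\nabla u\|_K\lesssim k^2h_K^{-1}\|u\|_K ;
\end{equation}
see \cite{WH,Sch}. In any dimension they follow from the one-dimensional case, by
writing the reference simplex as a finite union of parallelepipeds.

\paragraph{Bernstein and Jackson inequalities.}
On a simplex $K$ of dimension $n\ge1$, put $\partial_{ij}:=(x_i-x_j)\cdot\nabla$. The
operator $-\sum_{i<j}\partial_{ij}\lambda_i\lambda_j\partial_{ij}$ is symmetric in
$L^2(K)$. The polynomials of degree $m$ that are orthogonal to $P_{m-1}$ form its
eigenspace for the eigenvalue $m(m+n)$ \cite{BS}. Expansion in these eigenspaces
gives
\begin{equation}\label{eq:bernstein}
 \sum_{i<j}\big\|(\lambda_i\lambda_j)^{1/2}\partial_{ij}u\big\|_K^2
 \le k(k+n)\|u\|_K^2\qquad\text{for }u\in P_k(K),
\end{equation}
and, on the reference simplex,
\begin{equation}\label{eq:jackson}
 \|\phi-\Pi_k\phi\|_K\lesssim k^{-m}\|\phi\|_{H^m(K)},\qquad m=0,1,2 .
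\end{equation}

\paragraph{The Bogovski\u{\i} operator.}
On a bounded connected Lipschitz domain $O\subset\mathbb R^d$ there is a single
linear operator $\mathcal B$ that is bounded as a map
\begin{equation}\label{eq:bog}
 H^1(O)'\to L^2(O)^d,\qquad L^2(O)\to H^1_0(O)^d,\qquad H^1_0(O)\to H^2_0(O)^d ,
\end{equation}
and that satisfies $\dv\mathcal Br=r$ for every $r\in L^2(O)$ of zero mean. See
\cite[Theorem~2.5]{GHH}, and also \cite{CM}.

%-----------------------------------------------------------------------------
\end{document}
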